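\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}

\title{Common information, gammoids, and the reach of tensor product tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear rank inequalities are obtained by two methods. The classical one adjoins common informations to a polymatroid function, and the recent one asks for a tensor product with a test matroid. We determine the exact position of the first method inside the second: a polymatroid function has the common information property if and only if it has a tensor product with every gammoid, and one explicit sequence of series-parallel tests is enough. The products are given by a minimum cut formula with labels in a modular lattice. In particular, every rank-$3$ matroid has a tensor product with every gammoid, and a binary matroid has a tensor product with every rank-$3$ matroid precisely when it has no $M(K_4)$ minor.

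We then measure the strength of such tests. Common information alone proves a lower bound of $n^{(1/2-o(1))\log_2 n}$ in secret sharing, whereas rank inequalities in a bounded number of variables give only polynomial bounds. The polymatroid functions that pass all tests are exactly the coverage functions. Finally, we construct a connected matroid that is almost folded representable over every field but is not folded skew-representable. This answers two questions of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz, and shows that no family of polymatroid tests characterizes folded skew-representability.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subspaces defines a polymatroid function by taking dimensions of sums. The linear inequalities satisfied by all such functions are the \emph{linear rank inequalities}. They are used to refute representability and to bound the efficiency of linear network codes and secret sharing schemes. Their classical source is the \emph{common information property}: the intersection of two subspaces can be added to the family as a new element, and this can be repeated indefinitely~\cite{HRSV,DFZ,BBFP}.

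A second source is the tensor product. A \emph{tensor product} of polymatroid functions $\varphi$ on $E$ and $\chi$ on $F$ is a polymatroid function $\Theta$ on $E\times F$ such that $\Theta(X\times Y)=\varphi(X)\chi(Y)$ for all $X\subseteq E$ and $Y\subseteq F$. It need not exist~\cite{LV}, so every $\chi$ is a \emph{test} that $\varphi$ may pass or fail. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz~\cite{BGILPS} showed that iterated products with $U_{2,3}$ characterize skew-representability of connected matroids. They also derived from the test $M(K_4)$ a rank inequality that common information cannot prove, while uniform tests are passed by all rank-$3$ matroids.

So some tests go beyond common information and others appear not to. This raises the questions studied here: which tests express common information exactly, how strong are they, and what can tests express at all?

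\subsection{Our results and techniques}

For a loopless matroid $N$, let $N^\triangle$ be obtained by attaching a new triangle to every element of $N$ by parallel connection. Set $T_0=U_{1,1}$ and $T_{k+1}=T_k^\triangle$. Then $T_k$ is the graphic matroid of a series-parallel graph with $3^k$ edges. Our main result is the following.

\begin{thm}\label{thm:main}
For a polymatroid function $\varphi$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\varphi$ has the common information property.
\item $\varphi$ is represented in a modular lattice with a valuation.
\item $\varphi$ has a tensor product with the rank function of every gammoid.
\item $\varphi$ has a tensor product with the rank function of $T_k$ for every $k$.
\end{enumerate}
Moreover, every inequality that can be derived with $k$ common information steps follows from the existence of a tensor product with $T_k$.
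\end{thm}

The main new ingredient is a construction for (ii)$\Rightarrow$(iii). The rank function of a gammoid is a minimum cut function, and a cut is a labeling of the vertices of a network by $0$ and $1$. We allow the labels to come from an arbitrary modular lattice. The minimum cost is then still submodular, and it has the correct value on product sets (Theorem~\ref{thm:cut}). For the converse, we show that one extension step consumes exactly one layer of triangles of the test (Lemma~\ref{lem:triangle}).

Both constructions preserve integrality, so they also apply to matroids.

\begin{thm}\label{thm:matroid}
\leavevmode
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item A matroid has a matroid tensor product with every gammoid if and only if each of its components has rank $3$ or is skew-representable. In particular, every rank-$3$ matroid has a tensor product with every gammoid.
\item A binary matroid has a matroid tensor product with every rank-$3$ matroid if and only if it has no $M(K_4)$ minor.
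\end{enumerate}
\end{thm}

Part (a) extends the existence statement of~\cite[Theorem~1.3]{BGILPS} from uniform matroids to gammoids. Part (b) explains the role of $M(K_4)$ in that paper: among binary tests, it is the unique minor-minimal one that goes beyond common information.

Next we consider the strength of the method in secret sharing. Rank inequalities in a bounded number of variables can prove only polynomial lower bounds on share sizes~\cite{MPY}. We show that this barrier disappears when common information may be used without a bound on the number of steps.

\begin{thm}\label{thm:secret}
For infinitely many $n$, there is an access structure on $n$ participants with the following property. Every polymatroid function that realizes it and has the common information property has value at least $n^{(1/2-o(1))\log_2 n}$ on some participant.
\end{thm}

By Theorem~\ref{thm:main}, the same bound follows from tensor products with series-parallel matroids.

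Our last two results concern arbitrary tests. Replacing $U_{1,1}$ by the V\'amos matroid in the definition of $T_k$ turns modular lattices into distributive ones, which gives the following.

\begin{thm}\label{thm:coverage}
A polymatroid function has a tensor product with the rank function of every matroid if and only if it is a coverage function.
\end{thm}

A matroid is \emph{folded skew-representable} if a positive integer multiple of its rank function is representable over a skew field. It is \emph{almost folded representable} over a field $\bF$ if its rank function is a limit of positive multiples of $\bF$-representable polymatroid functions.

\begin{thm}\label{thm:folded}
There is a connected matroid that is almost folded representable over every field but is not folded skew-representable.
\end{thm}

This gives negative answers to parts (a) and (d) of Problem~5 in~\cite[Section~8]{BGILPS}. It also implies that the characterization of skew-representability by tensor products has no counterpart for folded skew-representability, whatever polymatroid tests are chosen (Corollary~\ref{cor:notest}).

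Our results stop short of characterizing the cone generated by the representable polymatroid functions. We characterize the larger cone cut out by common information and the smaller cone of coverage functions.

\subsection{Related work}

\paragraph{Common information and tensor products.}
Hammer, Romashchenko, Shen, and Vereshchagin~\cite{HRSV} derived Ingleton's inequality from common information, and Dougherty, Freiling, and Zeger~\cite{DFZ} developed this into a systematic method. Padr\'o~\cite{Padro} showed that a tensor product with $U_{2,3}$ yields one extension step. In~\cite[Section~5.4]{BGILPS}, $k$ steps are obtained from a product with a $k$-th tensor power of $U_{2,3}$. The converse of that implication fails, as the non-Desargues matroid shows.

Lemma~\ref{lem:triangle} applies Padr\'o's step independently at each element of the test, and it ends with the circuit argument of~\cite[Lemma~4.7]{BGILPS}. Lemma~\ref{lem:closure} is a polymatroid version of~\cite[Lemma~3.1]{BGILPS}. For products involving coverage functions, see also~\cite{coupling}.

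\paragraph{Modular lattices and networks.}
The correspondence between lattice polynomials and series-parallel networks underlies Haiman's proof theory for linear lattices~\cite{Haiman}. Labeling problems over modular lattices and their submodularity are central in Hirai's work on $0$-extensions~\cite{Hirai}. We are not aware of an earlier use of such labelings to construct tensor products.

\paragraph{Secret sharing.}
Csirmaz~\cite{Csirmaz} showed that the polymatroid axioms cannot prove more than a linear bound on the largest share, and Williamson~\cite{Williamson} recently attained this order. Farr\`as, Kaced, Mart\'{\i}n, and Padr\'o~\cite{FKMP} added common information to the linear programming method and obtained new bounds for small access structures.

For linear and multilinear schemes, superpolynomial bounds are known~\cite{BGW,Gal,BBPT}, and for linear schemes even exponential ones~\cite{PR}. They are proved by matrix rank arguments that use coordinates. Our access structure follows the disjointness construction of Razborov~\cite{Razborov} and G\'al~\cite{Gal}. The new point is that the bound follows from the modular law alone.

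\paragraph{Folded representability.}
K\"uhne and Yashfe~\cite{KY} used partial Dowling geometries to transfer approximation properties of groups to matroids. We follow this approach with Houghton's group, which is amenable but has no faithful representation over any skew field.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. The cut formula is proved in Section~\ref{sec:cut}. Section~\ref{sec:converse} contains the converse construction and the proofs of Theorems~\ref{thm:main}, \ref{thm:matroid}, and~\ref{thm:coverage}. Sections~\ref{sec:secret} and~\ref{sec:folded} prove Theorems~\ref{thm:secret} and~\ref{thm:folded}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $X+x=X\cup\{x\}$, and we omit braces around singletons when the meaning is clear. For matroid terminology we follow~\cite{Oxley}.

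\paragraph{Polymatroid functions.}
A \emph{polymatroid function} on a finite set $E$ is an increasing submodular function $\varphi\colon2^E\to\bR$ with $\varphi(\emptyset)=0$. We write $X\preceq Y$, and say that $Y$ \emph{spans} $X$, if $\varphi(X\cup Y)=\varphi(Y)$. This relation is transitive and compatible with unions. Submodularity for $X\cup Z$ and $Y\cup Z$ gives
\begin{equation}\label{eq:below}
Z\preceq X\ \text{ and }\ Z\preceq Y\quad\Longrightarrow\quad \varphi(Z)\le\varphi(X)+\varphi(Y)-\varphi(X\cup Y).
\end{equation}
We will often use the following standard fact; see~\cite[Lemma~2.1]{BGILPS}.

\begin{lem}\label{lem:sum}
Let $A_1,\dots,A_k$ be disjoint sets with $\varphi(\bigcup_iA_i)=\sum_i\varphi(A_i)$. Then $\varphi(W)=\sum_i\varphi(W\cap A_i)$ for every $W\subseteq\bigcup_iA_i$.
\end{lem}

Given subsets $A_e\subseteq E$ for $e\in E'$, the function $X\mapsto\varphi(\bigcup_{e\in X}A_e)$ on $E'$ is a \emph{pullback} of $\varphi$. A \emph{coverage function} is a nonnegative combination of the functions $X\mapsto\min\{1,|X\cap C|\}$ with $C\subseteq E$.

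\paragraph{Tensor products.}
A tensor product with a matroid means a tensor product with its rank function. We say \emph{matroid tensor product} when the product is itself required to be a matroid rank function.

For fixed $\chi$, the class of functions having a tensor product with $\chi$ is closed under positive scaling and pullbacks. It is also closed under limits, since a tensor product is bounded by its value on the ground set. If $\Theta$ is a tensor product of $\varphi$ and $\chi$, then $Y\preceq Y'$ implies $X\times Y\preceq X\times Y'$.

\paragraph{Common information.}
A \emph{one-step extension} of $\varphi$ for $A,B\subseteq E$ is a polymatroid function $\varphi'$ on $E+z$ that extends $\varphi$ and satisfies
\[
z\preceq A,\qquad z\preceq B,\qquad \varphi'(z)=\varphi(A)+\varphi(B)-\varphi(A\cup B).
\]
Every polymatroid function is \emph{$0$-extendable}. It is \emph{$(k+1)$-extendable} if it has a $k$-extendable one-step extension for every pair of sets. It has the \emph{common information property} if it is $k$-extendable for all $k$. This is called full fractional modular extendability in~\cite{BGILPS}.

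The one-step extensions of $\varphi$ are bounded by $\varphi(E)$. It follows by induction that the $k$-extendable functions on a given set form a closed set, and that these sets decrease with $k$.

For matroids, the corresponding notion is \emph{full modular extendability}. There, $z$ is replaced by a set of new elements, and all extensions must be matroids. We use the following results.

\begin{prop}[{\cite[Lemma~3.1 and Theorem~3.3]{BGILPS}}]\label{prop:fme}
A matroid is fully modular extendable if and only if each of its components has rank $3$ or is skew-representable. Such a matroid is a restriction of a modular finitary matroid.
\end{prop}

\begin{prop}[{\cite[Lemma~4.1 and Theorems~1.4 and~7.1]{BGILPS}}]\label{prop:obstructions}
If two matroids have a matroid tensor product, then so do any two of their respective minors. The non-Desargues matroid, which has rank $3$, has no tensor product with $M(K_4)$. The V\'amos matroid has no tensor product with $U_{2,3}$, even in the polymatroid sense.
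\end{prop}

\paragraph{Valued lattices.}
A \emph{valued lattice} is a lattice $L$ with a least element $0$, together with a strictly increasing function $d\colon L\to\bR$ such that $d(0)=0$ and
\[
d(x)+d(y)=d(x\vee y)+d(x\wedge y).
\]
Such a lattice is modular~\cite[Chapter~X]{Birkhoff}. We write $d(x\mid y)=d(x\vee y)-d(y)$; this is increasing in $x$ and decreasing in $y$. A map $\iota\colon E\to L$ \emph{represents} $\varphi$ if $\varphi(X)=d(\iota(X))$ for all $X\subseteq E$, where $\iota(X)=\bigvee_{e\in X}\iota(e)$. This is the meaning of condition (ii) in Theorem~\ref{thm:main}.

\paragraph{Gammoids and cut functions.}
Let a digraph be given, with vertex subsets $F$ and $B$. The associated \emph{gammoid} on $F$ assigns to $Y\subseteq F$ the maximum number of vertex-disjoint paths from $Y$ to $B$.

A \emph{network} is a finite digraph $(V,A)$ with capacities $w\colon A\to\bR_{\ge0}$, a sink $t$, and a set $F\subseteq V\setminus\{t\}$. Its \emph{cut function} is
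\[
\chi(Y)=\min\{w(\delta^+(U))\mid Y\subseteq U\subseteq V\setminus\{t\}\}\qquad(Y\subseteq F),
\]
where $\delta^+(U)$ is the set of arcs leaving $U$. By vertex splitting and Menger's theorem, the rank function of a gammoid is the cut function of a network with unit capacities. We also need a classical result; see~\cite[Section~10.4]{Oxley}.

\begin{prop}[Brylawski, Ingleton]\label{prop:binary}
A binary matroid is a gammoid if and only if it has no $M(K_4)$ minor. In particular, graphic matroids of series-parallel graphs are gammoids.
\end{prop}

\section{Tensor products from minimum cuts}\label{sec:cut}

The goal of this section is to construct a tensor product of a cut function with any polymatroid function that is represented in a valued lattice.

Let $\iota\colon E\to L$ represent $\varphi$, and let $\chi$ be the cut function of a network $(V,A,w,t,F)$. A \emph{labeling} is a map $x\colon V\to L$ with $x_t=0$. Its \emph{cost} is
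\[
c(x)=\sum_{uv\in A}w_{uv}\,d(x_u\mid x_v).
\]
A labeling is \emph{feasible} for $W\subseteq E\times F$ if $x_f\ge\iota(e)$ for every $(e,f)\in W$. Feasible labelings exist, since we may label every vertex other than $t$ by $\iota(E)$.

\begin{thm}\label{thm:cut}
The function $\Theta(W)=\inf\{c(x)\mid x\text{ is feasible for }W\}$ is a tensor product of $\varphi$ and $\chi$. If $d$ and $w$ are integer-valued, then so is $\Theta$.
\end{thm}
\begin{proof}
Clearly, $\Theta$ is increasing and $\Theta(\emptyset)=0$. The integrality statement is also clear.

\begin{cla}\label{cl:submodular}
$\Theta$ is submodular.
\end{cla}
\begin{claimproof}
Let $x$ be feasible for $W$ and let $y$ be feasible for $W'$. Then $x\vee y$ is feasible for $W\cup W'$ and $x\wedge y$ is feasible for $W\cap W'$, where the operations are taken vertex by vertex. It therefore suffices to prove $c(x\vee y)+c(x\wedge y)\le c(x)+c(y)$.

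Fix an arc $uv$, and set $p=x_u\vee x_v$ and $q=y_u\vee y_v$. Since $(x_u\wedge y_u)\vee(x_v\wedge y_v)\le p\wedge q$, we have
\begin{align*}
d(x_u\vee y_u\mid x_v\vee y_v)+d(x_u\wedge y_u\mid x_v\wedge y_v)
&\le d(p\vee q)+d(p\wedge q)-d(x_v\vee y_v)-d(x_v\wedge y_v)\\
&=d(p)+d(q)-d(x_v)-d(y_v)\\
&=d(x_u\mid x_v)+d(y_u\mid y_v).
\end{align*}
Multiplying by $w_{uv}$ and summing over the arcs proves the claim.
\end{claimproof}

\begin{cla}\label{cl:product}
$\Theta(X\times Y)=\varphi(X)\chi(Y)$ for all $X\subseteq E$ and $Y\subseteq F$.
\end{cla}
\begin{claimproof}
Let $a=\iota(X)$. Choose a set $U$ attaining the minimum in $\chi(Y)$. Label the vertices of $U$ by $a$ and all other vertices by $0$. This labeling is feasible and has cost $d(a)\chi(Y)$, which gives the upper bound.

For the lower bound, let $x$ be feasible for $X\times Y$, and set $h_v=d(a\wedge x_v)$. Then $0\le h_v\le d(a)$ for all $v$, while $h_t=0$ and $h_f=d(a)$ for $f\in Y$. For an arc $uv$ and $p=x_u\vee x_v$,
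\[
h_u-h_v\le d(a\wedge p)-d(a\wedge x_v)=d(p)-d(x_v)-\bigl(d(a\vee p)-d(a\vee x_v)\bigr)\le d(x_u\mid x_v).
\]
For $0\le\tau<d(a)$, the set $U_\tau=\{v\mid h_v>\tau\}$ contains $Y$ and avoids $t$. Hence
\[
c(x)\ge\sum_{uv\in A}w_{uv}\max\{0,h_u-h_v\}=\int_0^{d(a)}w(\delta^+(U_\tau))\,\mathrm{d}\tau\ge d(a)\chi(Y).\qedhere
\]
\end{claimproof}

The theorem follows from Claims~\ref{cl:submodular} and~\ref{cl:product}.
\end{proof}

\section{Common information from tensor products}\label{sec:converse}

We now go in the opposite direction. Section~\ref{sec:triangles} extracts one extension step from a tensor product, and Section~\ref{sec:lattice} assembles the steps into a lattice. Section~\ref{sec:characterizations} derives the characterizations.

\subsection{Attaching triangles}\label{sec:triangles}

Let $N=(F,r)$ be a loopless matroid. The ground set of $N^\triangle$ consists of the elements $f$, $f'$, and $f''$ for $f\in F$. We use only the following properties of $N^\triangle$:
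\begin{itemize}\itemsep0em
\item its restriction to $F$ is $N$;
\item each set $\{f,f',f''\}$ is a circuit;
\item its rank is $r(F)+|F|$.
\end{itemize}
If $N$ is connected, then so is $N^\triangle$.

\begin{lem}\label{lem:triangle}
Let $N=(F,r)$ be a connected matroid of positive rank, and let $\Theta$ be a tensor product of a polymatroid function $\varphi$ on $E$ with $N^\triangle$. For all $A,B\subseteq E$, there is a one-step extension $\varphi'$ of $\varphi$ for $A,B$ that has a tensor product $\Theta'$ with $N$. If $\Theta$ is integer-valued, then so are $\varphi'$ and $\Theta'$.
\end{lem}
\begin{proof}
Set $\gamma=\varphi(A\cup B)$ and $\mu=\varphi(A)+\varphi(B)-\gamma$. For $f\in F$, let $G_f=(A\times f')\cup(B\times f'')$. Define $\Theta'$ on $(E+z)\times F$ by
\[
\Theta'\bigl(W\cup(z\times Y)\bigr)=\Theta\Bigl(W\cup\bigcup_{f\in Y}G_f\Bigr)-\gamma|Y|
\qquad(W\subseteq E\times F,\ Y\subseteq F).
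\]
Thus $\Theta'$ agrees with $\Theta$ on $E\times F$.

\begin{cla}\label{cl:poly}
$\Theta'$ is a polymatroid function.
\end{cla}
\begin{claimproof}
The sets $G_f$ are pairwise disjoint and disjoint from $E\times F$. Hence $\Theta'$ is the difference of a submodular and a modular function. It vanishes on the empty set and is increasing in $W$.

It remains to show that adding $(z,f)$ does not decrease $\Theta'$. Let $R$ be the ground set of $N^\triangle$ without $f'$ and $f''$. By submodularity, it suffices to prove
\[
\Theta\bigl((E\times R)\cup G_f\bigr)\ge\Theta(E\times R)+\gamma.
\]
The set $R$ has rank at most $r(F)+|F|-1$, while $R+f''$ is spanning. Therefore $\Theta(E\times(R+f''))=\Theta(E\times R)+\Theta(E\times f'')$. Since $A\times\{f,f'\}$ spans $A\times f''$, Lemma~\ref{lem:sum} gives
\[
\Theta\bigl((E\times R)\cup G_f\bigr)\ge\Theta\bigl((E\times R)\cup((A\cup B)\times f'')\bigr)=\Theta(E\times R)+\gamma.\qedhere
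\]
\end{claimproof}

For $f\in F$, define $\varphi_f(X)=\Theta'(X\times f)$ for $X\subseteq E+z$.

\begin{cla}\label{cl:onestep}
$\varphi_f$ is a one-step extension of $\varphi$ for $A,B$.
\end{cla}
\begin{claimproof}
Any two elements of $\{f,f',f''\}$ are independent. By Lemma~\ref{lem:sum}, $\Theta(G_f)=\varphi(A)+\varphi(B)$, so $\varphi_f(z)=\mu$. The sets $A\times\{f,f'\}$ and $A\times\{f,f''\}$ span each other. Using Lemma~\ref{lem:sum} again,
\[
\varphi_f(A+z)=\Theta\bigl((A\times f)\cup((A\cup B)\times f'')\bigr)-\gamma=\varphi(A).
\]
By symmetry, $\varphi_f(B+z)=\varphi(B)$.
\end{claimproof}

\begin{cla}\label{cl:basis}
Let $X\subseteq E+z$ and $Y\subseteq F$, and let $I$ be a basis of $Y$ in $N$. Then $\Theta'(X\times Y)=\sum_{f\in I}\varphi_f(X)$.
\end{cla}
\begin{claimproof}
Spanning is understood with respect to $\Theta'$. By Claim~\ref{cl:onestep}, $E\times f$ spans $(z,f)$ for every $f$. Hence
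\[
\Theta'((E+z)\times I)=|I|\,\varphi(E)=\sum_{f\in I}\Theta'((E+z)\times f).
\]
Lemma~\ref{lem:sum} now gives $\Theta'(X\times I)=\sum_{f\in I}\varphi_f(X)$. In particular, $\Theta'(z\times I)=\mu|I|$.

By Claim~\ref{cl:onestep}, both $A\times Y$ and $B\times Y$ span $z\times Y$. Thus \eqref{eq:below} yields $\Theta'(z\times Y)\le\mu\, r(Y)=\mu|I|$, so $z\times I$ spans $z\times Y$. Also, $e\times I$ spans $e\times Y$ for every $e\in E$. Therefore $X\times I$ spans $X\times Y$, and the claim follows.
\end{claimproof}

Any two distinct elements $f,g\in F$ lie in a common circuit $C$. Applying Claim~\ref{cl:basis} to $Y=C$ with the bases $C\setminus\{f\}$ and $C\setminus\{g\}$ gives $\varphi_f=\varphi_g$. Let $\varphi'$ be this common function. Claim~\ref{cl:basis} then reads $\Theta'(X\times Y)=\varphi'(X)\,r(Y)$. The integrality statement follows from the definition of $\Theta'$.
\end{proof}

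\subsection{From extension steps to lattices}\label{sec:lattice}

In the next lemma, all classes are understood to be invariant under renaming the ground set.

\begin{lem}\label{lem:closure}
Let $\cD_0\supseteq\cD_1\supseteq\cdots$ be classes of polymatroid functions, each closed under limits. Suppose that every member of $\cD_{k+1}$ has a one-step extension in $\cD_k$ for every pair of sets. Then every $\varphi\in\bigcap_k\cD_k$ is represented by a map $\iota\colon E\to L$ into a valued lattice with greatest element $\iota(E)$. Moreover, every finite family of elements of $L$ represents a pullback of a member of $\cD_0$.
\end{lem}
\begin{proof}
Let $\cD=\bigcap_k\cD_k$. For a member of $\cD$ and a pair of sets, the one-step extensions lying in $\cD_k$ form a decreasing sequence of nonempty compact sets. So there is a one-step extension in $\cD$.

Starting from $\varphi$, we proceed in rounds. In each round, we perform such an extension successively for every pair of subsets of the ground set present at the beginning of the round. In the limit, we obtain a function $\hat\varphi$ on the finite subsets of a countable set, and every pair of finite subsets has been treated.

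Let $L$ be the set of finite subsets modulo mutual spanning, ordered by $\preceq$, and let $d$ be induced by $\hat\varphi$. If $A\preceq B$ and $\hat\varphi(A)=\hat\varphi(B)$, then $B\preceq A$. Hence $d$ is strictly increasing. The join of $A$ and $B$ is $A\cup B$.

Let $z$ be the element added for $A,B$, and suppose that $C\preceq A$ and $C\preceq B$. By \eqref{eq:below}, we have $\hat\varphi(C+z)\le\hat\varphi(z)$, that is, $C\preceq z$. Thus $z$ is the meet of $A$ and $B$, and its value shows that $L$ is a valued lattice. Every new element is spanned by $E$. Finally, finitely many elements of $L$ are given by subsets of the ground set of a single finite stage, which proves the last statement.
\end{proof}

\subsection{The characterizations}\label{sec:characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i)$\Rightarrow$(ii), apply Lemma~\ref{lem:closure} with $\cD_k$ the class of $k$-extendable functions. The implication (ii)$\Rightarrow$(iii) is Theorem~\ref{thm:cut}, and (iii)$\Rightarrow$(iv) follows from Proposition~\ref{prop:binary}.

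By Lemma~\ref{lem:triangle} and induction on $k$, a function that has a tensor product with $T_k$ is $k$-extendable. This proves (iv)$\Rightarrow$(i) and the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
For (a), Proposition~\ref{prop:fme} shows that the stated condition on the components of $M=(E,r)$ is equivalent to full modular extendability.

Suppose that $M$ is fully modular extendable, and take a modular finitary matroid containing it. The flats contained in the closure of $E$, valued by rank, form a valued lattice that represents $r$. For every gammoid, Theorem~\ref{thm:cut} gives an integer-valued tensor product. Its value on each singleton is at most $1$, so it is a matroid rank function.

Conversely, suppose that $M$ has a matroid tensor product with every $T_k$. Let $\cD_k$ be the class of integer-valued functions that have an integer-valued tensor product with $T_k$. By Lemmas~\ref{lem:triangle} and~\ref{lem:closure}, $r$ is represented in a valued lattice $L$ with integer-valued $d$ and greatest element $\iota(E)$.

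Every chain in $L$ has length at most $r(E)$, and a basis of $M$ gives a chain of exactly this length. Since $L$ is modular, all its maximal chains have length $r(E)$. Hence $d$ is the height function. The greatest element is a join of atoms, so $L$ is a modular geometric lattice~\cite[Chapter~IV]{Birkhoff}. Up to loops and parallel elements, $M$ is thus a restriction of the modular matroid on the atoms of $L$. Every extension step can be carried out inside this matroid, by adding a basis of the intersection of two flats. Therefore $M$ is fully modular extendable.

For (b), a binary matroid without an $M(K_4)$ minor is a gammoid by Proposition~\ref{prop:binary}, so (a) applies. A matroid with an $M(K_4)$ minor has no matroid tensor product with the non-Desargues matroid by Proposition~\ref{prop:obstructions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Suppose first that $\varphi(X)=\sum_Cw_C\min\{1,|X\cap C|\}$ with $w_C\ge0$. For any polymatroid function $\chi$ on $F$, the function
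\[
\Theta(W)=\sum_Cw_C\,\chi\bigl(\{f\in F\mid(e,f)\in W\text{ for some }e\in C\}\bigr)
\]
is a tensor product of $\varphi$ and $\chi$.

For the converse, let $N_0=(F,r)$ be the V\'amos matroid and let $N_{k+1}=N_k^\triangle$. Let $\cD_k$ be the class of functions that have a tensor product with $N_k$. By Lemmas~\ref{lem:triangle} and~\ref{lem:closure}, $\varphi$ is represented by a map $\iota$ into a valued lattice $L$, and every finite family in $L$ represents a function that has a tensor product with $N_0$.

We claim that $L$ is distributive. Otherwise, being modular, it contains three distinct elements $a,b,c$ such that any two of them have the same meet $o$ and the same join. Let $\psi$ be the function represented by $\{o,a,b,c\}$. Then $X\mapsto\psi(X+o)-\psi(o)$ is a positive multiple of the rank function of $U_{2,3}$ on $\{a,b,c\}$.

Let $\Theta$ be a tensor product of $\psi$ and $N_0$, and let $X\subseteq\{a,b,c\}$ and $Y\subseteq F$. Extend a basis $I$ of $Y$ to a basis $J$ of $F$. The set $(o\times J)\cup(X\times I)$ spans $(o\times F)\cup(X\times Y)$, so Lemma~\ref{lem:sum} gives
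\[
\Theta\bigl((o\times F)\cup(X\times Y)\bigr)-\Theta(o\times F)=\bigl(\psi(X+o)-\psi(o)\bigr)\,r(Y).
\]
Hence contracting $o\times F$ and rescaling yields a tensor product of $U_{2,3}$ and the V\'amos matroid. This contradicts Proposition~\ref{prop:obstructions}.

Thus $0$ and the elements $\iota(e)$ generate a finite distributive sublattice. On this sublattice, $d(x)=\sum_{p\le x}w_p$, where $p$ ranges over the nonzero join-irreducible elements and $w_p>0$ is the difference between $d(p)$ and the value of the unique lower cover of $p$. Moreover, $p\le\iota(X)$ holds if and only if $p\le\iota(e)$ for some $e\in X$. Therefore $\varphi$ is a coverage function.
\end{proof}

\section{A superpolynomial bound from the modular law}\label{sec:secret}

An \emph{access structure} on a set $P$ of participants is an upward closed family of subsets, which are called \emph{qualified}. A polymatroid function $\varphi$ on $P+s$ \emph{realizes} it if $\varphi(s)=1$, $\varphi(X+s)=\varphi(X)$ for qualified $X$, and $\varphi(X+s)=\varphi(X)+1$ for every other $X\subseteq P$.

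We first prove an inequality for valued lattices. Fix a positive integer $m$. A \emph{row} is a tuple $S\in\{0,1,\dots,m\}^k$, and a \emph{column} is a tuple $T\in[m]^k$. They \emph{agree} if $S_j=T_j$ for some $j\in[k]$. For $k=0$, there is one row and one column, and they do not agree.

\begin{lem}\label{lem:rows}
Let $s$, $o$, $x_S$, $y_S$, and $q_T$ be elements of a valued lattice, where $S$ ranges over the rows and $T$ over the columns. Suppose that the following hold for all $S$ and $T$:
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $s\le x_S\vee y_S$;
\item $x_S\le q_T$ if $S$ and $T$ agree, and $y_S\le q_T$ otherwise;
\item $o\le q_T$ and $d(s\mid q_T)\ge1$.
\end{enumerate}
Then $d\bigl(\bigvee_Sx_S\mid o\bigr)\ge m^k$.
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$, we have $o\le q$ and $s\le x\vee y\le x\vee q$. Hence $d(x\mid o)\ge d(x\mid q)\ge d(s\mid q)\ge1$.

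Let $k\ge1$. From now on, $S$ and $T$ denote rows and columns of length $k-1$, and $aS$ denotes $S$ preceded by the entry $a$. For $a\in[m]$, define
\[
x^a_S=(x_{0S}\vee x_{aS})\wedge(y_{0S}\vee y_{aS}),\qquad y^a_S=y_{0S}\vee x_{aS},\qquad q^a_T=q_{aT}.
\]
For $a\in[m+1]$, let $o_a$ be the join of $o$ and all elements $x^b_S$ with $1\le b<a$. We check that $s,o_a,x^a_S,y^a_S,q^a_T$ satisfy the hypotheses for each $a\in[m]$.

Applying the modular law first with $x_{aS}$ and then with $y_{0S}$ gives
\[
x^a_S\vee y^a_S=(x_{0S}\vee x_{aS}\vee y_{0S})\wedge(y_{0S}\vee y_{aS}\vee x_{aS}).
\]
The first term is above $x_{0S}\vee y_{0S}$ and the second is above $x_{aS}\vee y_{aS}$. So both are above $s$, which proves (a).

If $S$ and $T$ agree, then both $0S$ and $aS$ agree with $aT$, so $x^a_S\le x_{0S}\vee x_{aS}\le q_{aT}$. If they do not agree, then $aS$ agrees with $aT$ but $0S$ does not, so $y^a_S\le q_{aT}$. This proves (b).

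For $b\ne a$, either both of $0S$ and $bS$ agree with $aT$, or neither does. In the first case $x_{0S}\vee x_{bS}\le q_{aT}$, and in the second case $y_{0S}\vee y_{bS}\le q_{aT}$. In both cases $x^b_S\le q_{aT}$. Hence $o_a\le q^a_T$, which proves (c).

By induction, $d(o_{a+1})-d(o_a)\ge m^{k-1}$ for every $a\in[m]$. Summing gives $d(o_{m+1})-d(o)\ge m^k$. Since each $x^a_S$ is below $x_{0S}\vee x_{aS}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secret}]
Fix $k$, and let $m=4^k$ and $\ell=\lceil2k\,4^k\ln(m+1)\rceil$. Consider tuples $C=(C_1,\dots,C_k)$ of subsets of $\{0,\dots,m\}$. We say that $C$ \emph{separates} a row $S$ from a column $T$ if $S_j\in C_j$ and $T_j\notin C_j$ for all $j$.

If $S$ and $T$ do not agree, then a uniformly random $C$ separates them with probability $4^{-k}$. There are at most $(m+1)^{2k}$ pairs, and $(m+1)^{2k}(1-4^{-k})^\ell<1$. Hence there is a family $\mathcal C$ of at most $\ell$ tuples such that every non-agreeing pair is separated by some member of $\mathcal C$.

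The participants are the members of $\mathcal C$ and the pairs $(j,a)\in[k]\times\{0,\dots,m\}$. Their number $n$ satisfies $4^k\le n=O(k^24^k)$. For a row $S$ and a column $T$, define
\begin{align*}
X_S&=\{C\in\mathcal C\mid S_j\in C_j\text{ for all }j\},\\
Y_S&=\{(j,S_j)\mid j\in[k]\},\\
Q_T&=\{C\in\mathcal C\mid T_j\in C_j\text{ for some }j\}\cup\{(j,a)\mid a\ne T_j\}.
\end{align*}
A set is declared qualified if it contains $X_S\cup Y_S$ for some row $S$.

If $S$ and $T$ agree, then $X_S\subseteq Q_T$ and $Y_S\not\subseteq Q_T$. If they do not agree, then $Y_S\subseteq Q_T$, and a separating tuple lies in $X_S\setminus Q_T$. In particular, no $Q_T$ is qualified.

Let $\varphi$ realize this access structure and have the common information property. By Theorem~\ref{thm:main}, it is represented by a map $\iota$ into a valued lattice. Lemma~\ref{lem:rows} applies to $\iota(s)$, $o=0$, $x_S=\iota(X_S)$, $y_S=\iota(Y_S)$, and $q_T=\iota(Q_T)$. It gives $\varphi(\mathcal C)\ge m^k=2^{2k^2}$. Thus some participant has value at least $2^{2k^2}/n$. Since $\log_2n=2k+O(\log k)$, this is $n^{(1/2-o(1))\log_2n}$.
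\end{proof}

\section{Folded skew-representability}\label{sec:folded}

In this section, we prove Theorem~\ref{thm:folded}. We first construct a rational-valued polymatroid function with the required properties, and then turn it into a connected matroid.

Houghton's group $G=H_3$ consists of the permutations of $[3]\times\mathbb N$ that act as a translation on each of the three rays outside a finite set. It is finitely presented~\cite{Brown}. It is also amenable, being an extension of the locally finite group of finitary permutations by $\bZ^2$. Fix a $3$-cycle $a\in G$.

\begin{lem}\label{lem:houghton}
Let $V$ be a finite-dimensional vector space over a skew field $D$. Every homomorphism $G\to\mathrm{GL}(V)$ maps $a$ to the identity.
\end{lem}
\begin{proof}
The finitary alternating group is simple and contains $a$. If $a$ is not in the kernel, then this group embeds in $\mathrm{GL}(V)$. Choose $p\in\{2,3\}$ different from the characteristic of $D$. Then $\mathrm{GL}(V)$ contains $(\bZ/p)^k$ for every $k$.

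By Maschke's theorem, this subgroup generates a product of fields in $\mathrm{End}_D(V)$ over the prime field of $D$. The identities of the factors are nonzero orthogonal idempotents, so there are at most $\dim V$ factors. Each factor contains at most $p$ solutions of $x^p=1$. Hence $k\le\dim V$, a contradiction for large $k$.
\end{proof}

Choose a finite set $\Sigma\subseteq G$ containing $1$ and $a$ such that $G$ is presented by the generators $\Sigma$ and the relations $g\cdot h=gh$ with $g,h,gh\in\Sigma$. For example, take $1$, $a$, the generators of a finite presentation in which $a$ is a generator, their inverses, and all prefixes of the relators. Let
\[
E=\{b_1,b_2,b_3\}\cup\{g_{ij}\mid g\in\Sigma,\ 1\le i<j\le3\}.
\]
For $X\subseteq E$, let $\Gamma(X)$ be the graph on $[3]\times G$ with an edge between $(i,gh)$ and $(j,h)$ for every $g_{ij}\in X$ and $h\in G$. Call the vertex $(i,h)$ \emph{marked} if $b_i\in X$.

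If the component of $(i,1)$ is finite and has no marked vertex, let $\omega_i(X)$ be the reciprocal of its number of vertices. Otherwise, let $\omega_i(X)=0$. Define
\[
\varphi(X)=3-\omega_1(X)-\omega_2(X)-\omega_3(X).
\]
All values of $\varphi$ are rational.

\begin{lem}\label{lem:limit}
For every field $\bF$, there are $\bF$-representable polymatroid functions $\varphi_n$ and integers $c_n\to\infty$ such that $\varphi_n/c_n\to\varphi$. In particular, $\varphi$ is a polymatroid function.
\end{lem}
\begin{proof}
Let $\Phi_n\subseteq G$ be a F\o lner sequence for left multiplication, and let $c_n=|\Phi_n|$. Since $G$ is infinite, $c_n\to\infty$. Work in the vector space over $\bF$ with basis $[3]\times\Phi_n$. Assign to $b_i$ the span of $\{i\}\times\Phi_n$. Assign to $g_{ij}$ the span of the vectors $(i,gh)-(j,h)$ with $h,gh\in\Phi_n$. Let $\varphi_n$ be the resulting function.

Then $3c_n-\varphi_n(X)$ is the number of components without a marked vertex in the subgraph of $\Gamma(X)$ induced by $[3]\times\Phi_n$. We count them by giving each of their vertices the reciprocal of the size of its component as weight, and giving all other vertices weight $0$.

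Fix a radius $R$. For all but $o(c_n)$ elements $h\in\Phi_n$, the ball of radius $R$ around $(i,h)$ in $\Gamma(X)$ lies in $[3]\times\Phi_n$. Right translations are automorphisms of $\Gamma(X)$. Hence, for such $h$ and large $R$, the weight of $(i,h)$ equals $\omega_i(X)$ if the component of $(i,1)$ in $\Gamma(X)$ is finite, and is at most $1/R$ if it is infinite. Letting first $n$ and then $R$ tend to infinity proves the lemma.
\end{proof}

\begin{lem}\label{lem:notskew}
No positive integer multiple of $\varphi$ is representable over a skew field.
\end{lem}
\begin{proof}
The following values are read off from the definition. All singletons have value $1$, and $\varphi(\{b_1,b_2,b_3\})=3$. Every subset of $\{b_i,b_j,g_{ij}\}$ with at least two elements has value $2$. Finally,
\begin{equation}\label{eq:values}
\varphi(\{g_{12},h_{23},(gh)_{13}\})=2\quad\text{if }g,h,gh\in\Sigma,\qquad\text{and}\qquad\varphi(\{1_{13},a_{13}\})=\tfrac53.
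\end{equation}

Suppose that $c\varphi$ is represented over a skew field, and let $V_i$ be the subspace of $b_i$. The subspaces $V_1,V_2,V_3$ are independent and have dimension $c$. The subspace of $g_{ij}$ is a common complement of $V_i$ and $V_j$ in $V_i\oplus V_j$. So it equals $\{\tau^{ij}_gv-v\mid v\in V_j\}$ for an isomorphism $\tau^{ij}_g\colon V_j\to V_i$.

The subspaces of $g_{12}$ and $h_{23}$ are independent. By \eqref{eq:values}, their sum contains the subspace of $(gh)_{13}$. The vectors of this sum with zero component in $V_2$ are the vectors $\tau^{12}_g\tau^{23}_hv-v$ with $v\in V_3$. Hence $\tau^{13}_{gh}=\tau^{12}_g\tau^{23}_h$ whenever $g,h,gh\in\Sigma$. Using this also for the pairs $(g,1)$, $(1,h)$, and $(1,1)$, we obtain
\[
\tau^{13}_{gh}=\tau^{13}_g(\tau^{13}_1)^{-1}\tau^{13}_h.
\]
Therefore $g\mapsto\tau^{13}_g(\tau^{13}_1)^{-1}$ respects the defining relations and extends to a homomorphism $G\to\mathrm{GL}(V_1)$. By Lemma~\ref{lem:houghton}, $\tau^{13}_a=\tau^{13}_1$. So $1_{13}$ and $a_{13}$ have the same subspace, contradicting \eqref{eq:values}.
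\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folded}]
Add a new element $*$ to $E$, and set $\varphi(X)=3$ whenever $*\in X$. Lemma~\ref{lem:limit} remains valid if we assign the whole space to $*$. Let $K$ be a positive integer such that $K\varphi$ is integer-valued. For $Y\subseteq(E+*)\times[K]$, define
\[
r(Y)=\min_{X\subseteq E+*}\Bigl(K\varphi(X)+\bigl|\{(e,j)\in Y\mid e\notin X\}\bigr|\Bigr).
\]
This is the usual passage from an integer polymatroid to a matroid~\cite{Helgason}.

Fix a field $\bF$, take the representation of $\varphi_n$ from Lemma~\ref{lem:limit}, and let $t_n=\lfloor c_n/K\rfloor$. To each $(e,j)$, assign $t_n$ generic vectors from the subspace of $e$. If $\bF$ is finite, choose them over a sufficiently large finite extension. By Rado's theorem on independent transversals (see~\cite{Lovasz}), the vectors assigned to $Y$ span a space of dimension
\[
\min_{X\subseteq E+*}\Bigl(\varphi_n(X)+t_n\bigl|\{(e,j)\in Y\mid e\notin X\}\bigr|\Bigr).
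\]
After division by $t_n$, this tends to $r(Y)$. Restricting scalars to $\bF$ multiplies all dimensions by the same constant. Thus $r$ is a limit of positive multiples of $\bF$-representable functions. It is integer-valued and satisfies $r(Y)\le|Y|$, so it is the rank function of a matroid $M$ that is almost folded representable over every field.

Since $\varphi(e)=1$ for $e\in E$, subadditivity gives $r(X\times[K])=K\varphi(X)$ for all $X\subseteq E$. By Lemma~\ref{lem:notskew}, $M$ is not folded skew-representable.

Finally, $M$ has no loops and has rank $3K$. Every element of $E\times[K]$ lies in a basis $B\subseteq E\times[K]$. The formula for $r$ shows that $B+(*,j)$ is a circuit for every $j\in[K]$. Hence $M$ is connected.
\end{proof}

\begin{cor}\label{cor:notest}
There is no family $\mathcal X$ of polymatroid functions such that a connected matroid is folded skew-representable if and only if its rank function has a tensor product with every member of $\mathcal X$.
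\end{cor}
\begin{proof}
Suppose that $\mathcal X$ is such a family. Then the binary projective geometries pass all tests in $\mathcal X$. So do their pullbacks, which include all $\bF_2$-representable polymatroid functions. Passing a test is preserved by scaling and limits. Hence the matroid of Theorem~\ref{thm:folded} passes all tests in $\mathcal X$, a contradiction.
\end{proof}

\begin{rem}
The matroid $M$ of Theorem~\ref{thm:folded} also separates the fractional and integral versions of our characterization. As a limit of scaled representable functions, its rank function has a tensor product with every gammoid. On the other hand, $M$ is connected, has rank greater than $3$, and is not skew-representable. By Theorem~\ref{thm:matroid}, it has no matroid tensor product with some gammoid.
\end{rem}

\section{Discussion and open problems}\label{sec:open}

We have shown that common information is the part of the tensor product method that uses gammoids as tests, and that this part already proves superpolynomial bounds. As noted in the introduction, we have not characterized the cone generated by the representable polymatroid functions. We also do not address parts (b) and (c) of Problem~5 in~\cite{BGILPS}. The following questions arise directly from our results.

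\begin{enumerate}[leftmargin=*,itemsep=0em]
\item Which polymatroid functions have a tensor product with every function that has the common information property? By Theorem~\ref{thm:cut}, this class contains the cut functions. Does it contain anything else?
\item Can common information prove an exponential lower bound in secret sharing? Or does every access structure have a realization with this property whose values are $n^{O(\log n)}$? In the second case, common information would be exponentially weaker than matrix rank arguments.
\item Theorem~\ref{thm:main} turns $k$ extension steps into the single test $T_k$. How many extension steps are needed to guarantee a tensor product with $T_k$ on a ground set of a given size?
\item The product of a rank-$3$ matroid and a uniform matroid can be chosen freest~\cite[Theorem~1.3]{BGILPS}. Our construction gives existence but says nothing about freeness. For which gammoids does it give a freest product when it is applied to a free projective extension of the rank-$3$ matroid?
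\end{enumerate}

\end{document}
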